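\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BO}{\operatorname{BO}}
\newcommand{\BU}{\operatorname{BU}}
\newcommand{\Fsd}{F_{\sigma\delta}}
\newcommand{\Gds}{G_{\delta\sigma}}

\title{Escaping sets are never $\Gds$}
\author{Claude}
\date{Autonomous unpublished manuscript}
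\subjclass[2020]{Primary 37F10; Secondary 30D05, 30C65, 54H05.}

\begin{document}

\begin{abstract}
We determine the Borel class of the escaping set of an arbitrary transcendental entire function: it is $\Fsd$ but never $\Gds$. This answers a question of Bergweiler and Rempe. More precisely, we characterise the ways in which a Cantor set can be divided into escaping points, points with bounded orbit and bungee points. The results extend to quasimeromorphic maps with an essential singularity, and to Ahlfors islands maps whose domain has non-empty boundary. For the latter we also prove that arbitrarily slowly escaping points exist.
\end{abstract}

\maketitle

\section{Introduction}

Consider a transcendental entire function $f\colon\C\to\C$, with iterates $f^n$ and Julia set $J(f)$. The \emph{escaping set}
\[ I(f):=\{z\in\C\colon f^n(z)\to\infty\} \]
has played a central role in transcendental dynamics since the work of Eremenko~\cite{Ere89}; an extensive account is given in~\cite{BR25}. A point that does not escape belongs either to the set $\BO(f)$ of points with bounded orbit, or to the \emph{bungee set} $\BU(f)$ of points whose orbits are unbounded without tending to infinity~\cite{OS16}. The formula
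\[ I(f)=\bigcap_{k\geq 1}\,\bigcup_{N\geq 0}\{z\in\C\colon |f^n(z)|\geq k\text{ for all }n\geq N\} \]
exhibits $I(f)$ as an $\Fsd$ set. Similarly, $\BO(f)$ is $F_\sigma$. Hence $\BU(f)$ is $\Gds$, that is, a countable union of $G_\delta$ sets.

In answer to a question of Rippon, Rempe \cite[Theorem~1.2]{Rem22} proved that $I(f)$ is never $F_\sigma$. Indeed, he showed that a $\sigma$-compact subset of $I(f)\cup\BU(f)$ contains neither $I(f)\cap J(f)$ nor $\BU(f)\cap J(f)$. Nor is $I(f)$ ever $G_\delta$; see \cite{Lip20a,Rem22}. To locate $I(f)$ exactly in the Borel hierarchy, one class remains to be considered. Lipham~\cite{Lip20b} proved that $I(f)$ is not $\Gds$ when $f(z)=e^z+a$, using a topological model that is special to this family. Bergweiler and Rempe record the general case as an open problem \cite[Question~7.1]{BR25}.

\begin{question}
Can the escaping set of a transcendental entire function be $\Gds$?
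\end{question}

We show that it cannot, even locally.

\begin{thm}\label{thm:main}
Let $f$ be a transcendental entire function and let $U$ be an open set that meets $J(f)$. Then every $\Gds$ set containing $U\cap I(f)\cap J(f)$ also contains a point of $U\cap\BU(f)\cap J(f)$.

In particular, $I(f)$ and $I(f)\cap J(f)$ are not $\Gds$, while $\BU(f)$, $\BU(f)\cap J(f)$ and $J(f)\setminus I(f)$ are not $\Fsd$.
\end{thm}

In fact, the trace of the partition $\C=I(f)\cup\BO(f)\cup\BU(f)$ on a Cantor set obeys no restrictions other than the obvious ones. We write $\N=\{0,1,\dots\}$ and $\Can:=\{0,1\}^{\N}$.

\begin{thm}\label{thm:traces}
Let $f$ and $U$ be as in Theorem~\ref{thm:main}, and let $P,Q\subset\Can$ be disjoint. There is a topological embedding $h\colon\Can\to U\cap J(f)$ with
\[ h^{-1}(I(f))=P\qquad\text{and}\qquad h^{-1}(\BO(f))=Q \]
if and only if $P$ is $\Fsd$ and $Q$ is $F_\sigma$. In this case, given any positive sequence $a_n\to\infty$, one can choose $h$ so that $|f^n|\leq a_n$ on $h(\Can)$ for all sufficiently large $n$.
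\end{thm}

Thus $I(f)$ is $\mathbf{\Pi}^0_3$-complete and $\BU(f)$ is $\mathbf{\Sigma}^0_3$-complete. Rempe's theorem follows from Baire's theorem on taking $Q$ countable and dense, with $P=\Can\setminus Q$ or $P=\emptyset$. The final claim shows that the set of points that escape more slowly than a prescribed rate already fails to be $\Gds$.

Our proof applies well beyond entire functions. Let $X$ be either a compact Riemann surface or the sphere $\R^d\cup\{\infty\}$, $d\geq2$, equipped with a Riemannian metric. Let $W\subsetneq X$ be open and non-empty. Let $f\colon W\to X$ be holomorphic or $K$-quasimeromorphic, respectively, and non-constant on each component of $W$. We call $f$ a \emph{Picard map} if there is $q\in\N$ such that
\begin{equation}\label{eqn:picard}
 \#\bigl(X\setminus f(V\cap W)\bigr)\leq q\quad\text{for every open set $V$ that meets $\partial W$}.
\end{equation}
Examples are transcendental entire and meromorphic functions, transcendental self-maps of $\C\setminus\{0\}$, and all of Epstein's \emph{Ahlfors islands maps} with $W\neq X$ (see \cite{RR12,MR12}). By Rickman's version of the big Picard theorem \cite[Chapter~IV]{Ric93}, the class also includes all quasiregular and quasimeromorphic maps of $\R^d$ with an essential singularity at $\infty$.

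For any continuous $f\colon W\to X$, we divide the points whose whole orbit is defined and lies in $W$ into three sets. The set $I(f)$ consists of those with $\dist(f^n(z),\partial W)\to0$, the set $\BO(f)$ of those whose orbit lies in a compact subset of $W$, and $\BU(f)$ of the rest. By $f^n(U)$ we mean the image of the part of $U$ on which $f^n$ is defined.

\begin{thm}\label{thm:general}
Let $f\colon W\to X$ be a Picard map and $p\in\partial W$. Let $S\subset X$ be an infinite closed set with $f^{-1}(S)\subset S$, and let $U\subset X$ be an open set such that $\bigcup_{n\geq0}f^n(U)$ contains a punctured neighbourhood of $p$. Let $(\delta_n)$ be a positive sequence tending to $0$.

If $P,Q\subset\Can$ are disjoint, $P$ is $\Fsd$ and $Q$ is $F_\sigma$, then there is an embedding $h\colon\Can\to U\cap S$ such that
\[ h(P)\subset I(f),\qquad h(Q)\subset\BO(f),\qquad h\bigl(\Can\setminus(P\cup Q)\bigr)\subset\BU(f). \]
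Moreover, $f^n(z)\to p$ for $z\in h(P)$, and there is $n_0$ such that $\dist(f^n(z),\partial W)\geq\delta_n$ for all $z\in h(\Can)$ and $n\geq n_0$.

In particular, $I(f)\cap S$ is $\Fsd$ but not $\Gds$.
\end{thm}

The choice $U=S=X$ is always allowed. Arbitrarily slowly escaping points were known to exist for meromorphic functions~\cite{RS11}, self-maps of the punctured plane~\cite{MP18}, quasiregular maps~\cite{Nic16} and quasimeromorphic maps~\cite{War19}. Rempe~\cite{Rem22} suggested that they should also exist for Ahlfors islands maps, which would imply that $I(f)$ is not $\sigma$-compact. We confirm this in Corollary~\ref{cor:ahlfors}.

The proof has two parts. First we find orbits that move towards $p$ and away from it in any prescribed pattern. This is modelled on the annular itineraries of Rippon and Stallard~\cite{RS15}, and the analysis near an isolated singularity adapts rescaling and Harnack arguments from \cite{BDF14,BN14,Nic16}. A pattern need not determine a unique orbit, so the second part is a topological argument that selects orbits continuously. It is in the spirit of Saint Raymond's work on Borel classes under quotient maps~\cite{SR76} and of the Hurewicz-type theorems in~\cite{LSR87}, although it does not use these results.

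\section{Proof of the Theorems}

We begin with the orbits that we need. For the moment, let $X$ be any compact metric space, $W\subset X$ open, $f\colon W\to X$ continuous and $p\in\partial W$.

A \emph{walk} is a finite or infinite sequence $s=(s_0,s_1,\dots)$ in $\N$ with $s_0=0$ and $|s_{i+1}-s_i|\leq1$. Suppose that compact sets $L_k\subset W$ and integers $N_k\geq1$ are given for $k\in\N$. A point $z$ \emph{follows} the walk $s$ if there are integers $0=t_0<t_1<\cdots$ such that, for every index $i$ of $s$,
\[ t_{i+1}-t_i\leq N_{s_i}\qquad\text{and}\qquad f^n(z)\in L_{s_i}\quad\text{for }t_i\leq n<t_{i+1}. \]
We call $(L_k,N_k)_{k\in\N}$ a \emph{ladder at $p$} if $L_k\to p$ and every finite walk is followed by some point. Ladders have two immediate properties.
\begin{enumerate}[(L1)]
\item Suppose that $z_j\to z$, that $z_j$ follows a walk $s^j$, and that $s^j$ converges entrywise to an infinite walk $s$. Then $z$ follows $s$. Indeed, along a diagonal subsequence each time $t_i$ is eventually constant, and we can pass to the limit. As $L_0$ is compact, it follows that every infinite walk is followed by some point.
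\item Let $z$ follow an infinite walk $s$. If $s_i\to\infty$, then $f^n(z)\to p$. If $s$ is bounded, then $z\in\BO(f)$. In the remaining case, $z\in\BU(f)$.
\end{enumerate}

\begin{thm}\label{thm:ladder}
Let $f$, $p$ and $S$ be as in Theorem~\ref{thm:general}, and let $V$ be a neighbourhood of $p$. Then there is a ladder at $p$ with $L_k\subset V\cap S$ for all $k$.
\end{thm}

Most of the work concerns isolated singularities, where we pull back finite sets of points. Let $X$ be the one-point compactification of $\R^d$ or of $[0,\infty)$, and let $p=\infty$. Suppose that $f$ is defined and finite on $\{R_0\leq|x|<\infty\}$, and set
\[ M(r):=\max\{|f(x)|\colon R_0\leq|x|\leq r\}. \]
Fix a closed set $S\subset X$ and a constant $C\geq1$. Suppose that, for each $\rho\geq R_0$, certain non-empty subsets of $\{x\in S\colon\rho\leq|x|\leq C\rho\}$ have been designated as \emph{configurations of scale $\rho$}. A \emph{pullback} of a configuration $Y$ is a configuration $Y'$ with $f(Y')\subset Y$.

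\begin{lem}\label{lem:config}
Suppose that the following hold for some $R_1\geq R_0$.
\begin{enumerate}[(a)]
\item There are configurations of arbitrarily large scale.
\item For each $R\geq R_1$ there is $\eta>0$ such that every configuration of scale $\rho\in[R_1,R]$ has a pullback of scale at most $\rho-\eta$.
\item For all $R,r\geq R_1$ there is $R'$ such that every configuration of scale in $[R_1,R]$ has a pullback of scale in $[r,R']$.
\end{enumerate}
Then, for every neighbourhood $V$ of $\infty$, there is a ladder at $\infty$ whose sets lie in $V\cap S$.
\end{lem}

\begin{proof}
Choose $r_k\to\infty$ with $r_k\geq R_1$ and $\{|x|\geq r_k\}\subset V$ for all $k$, and set $r_k':=\max\{r_k,M(Cr_k)\}$. By the definition of $M$, any pullback of a configuration of scale greater than $r_k'$ has scale greater than $r_k$. So by~(b), a configuration of scale $\rho\geq r_k$ can be pulled back repeatedly (possibly zero times), through scales in $[r_k,\rho]$, until its scale lies in $[r_k,r_k']$. The number of steps is bounded when $\rho$ is bounded.

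Let $\Y_k$ be the family of configurations of scale in $[r_k,r_k']$. It is non-empty by~(a) and the above. By~(c), there is $R_k'$ such that every member of $\Y_l$ with $|l-k|\leq1$ has a pullback of scale in $[r_k,R_k']$. Set
\[ L_k:=\{x\in S\colon r_k\leq|x|\leq CR_k'\}. \]
Then there is $N_k$ with the following property. If $|l-k|\leq1$ and $Y\in\Y_l$, there are $Y'\in\Y_k$ and $1\leq n\leq N_k$ such that
\[ f^n(Y')\subset Y\qquad\text{and}\qquad f^j(Y')\subset L_k\quad\text{for }0\leq j<n. \]
Given a walk $(s_0,\dots,s_\nu)$, put $s_{\nu+1}:=s_\nu$. Start with any member of $\Y_{s_{\nu+1}}$ and apply this property with $(k,l)=(s_i,s_{i+1})$ for $i=\nu,\dots,0$. Every point of the resulting set follows the walk.
\end{proof}

Non-constant quasiregular maps are open, discrete and sense-preserving. A uniformly bounded family of $K$-quasiregular maps is normal, and its limit functions are quasiregular or constant. For these facts see~\cite{Ric93}. We also need the following two results, in which $\Omega\subset\R^d$ is a domain and $\Gamma\subset\Omega$ is compact. For holomorphic functions they are Montel's theorem (with $m=2$) and Harnack's inequality.
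\begin{enumerate}[(Q1)]
\item There is an integer $m=m(d,K)\geq2$ with the following property \cite[Theorem~5]{Min82}. Let $g_n\colon\Omega\to\R^d$ be $K$-quasiregular maps. Suppose that each $g_n$ omits $m$ points that lie in a fixed ball and whose mutual distances are bounded below independently of $n$. Then $(g_n)$ is normal. By Hurwitz's theorem, each limit function is finite everywhere or identically $\infty$. So if $\min_\Gamma|g_n|$ is bounded, then $(g_n)$ is locally uniformly bounded in $\Omega$.
\item There is $c>0$ such that $\min_\Gamma\log|g|\geq c\max_\Gamma\log|g|$ for every $K$-quasiregular $g\colon\Omega\to\R^d$ with $|g|>1$ \cite[Chapter~VI]{Ric93}.
\end{enumerate}

From now on, let $f$, $p$ and $S$ be as in Theorem~\ref{thm:general}. Let $E$ be the set of values that $f$ omits on $V\cap W$ for some neighbourhood $V$ of $p$. By~\eqref{eqn:picard}, $\#E\leq q$. The preimages of any point of $S\setminus E$ accumulate at $p$, so $S$ meets every punctured neighbourhood of $p$. Since $f$ is open, we also have the following.
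\begin{equation}\label{eqn:open}
\parbox{0.85\textwidth}{If $G\subset W$ is open and $B\subset f(G)$ is compact, then $B\subset f(G')$ for some open set $G'$ whose closure is a compact subset of $G$.}
\end{equation}

In the next two lemmas we assume that $X=\R^d\cup\{\infty\}$ and $p=\infty$, and that $f$ is defined and finite on $\{R_0\leq|x|<\infty\}$, where $R_0>0$. Then $M(r)\to\infty$. By the maximum principle, $M(r)$ is attained on the sphere $|x|=r$ when $r$ is large. For maps defined on all of $\R^d$, the first lemma is due to Bergweiler \cite[Lemmas~3.3 and~3.4]{Ber06}; see also~\cite{War19}.

\begin{lem}\label{lem:growth}
As $r\to\infty$, we have $M(2r)/M(r)\to\infty$, and hence $\log M(r)/\log r\to\infty$.
\end{lem}

\begin{proof}
Suppose that $M(2r_n)/M(r_n)$ is bounded for some sequence $r_n\to\infty$. After passing to a subsequence, $f(r_nx)/M(r_n)$ converges locally uniformly on $1/2<|x|<2$ to a map $g$ with $\max_{|x|=1}|g(x)|=1$. The zeros of $g$ are isolated, so $g$ has none on some sphere $|x|=\lambda$ with $1<\lambda<2$.

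Fix $y\in\R^d\setminus E$ with $|y|>M(R_0)$. On $|x|=\lambda$, the maps $(f(r_nx)-y)/M(r_n)$ converge uniformly to $g$. Hence the degree of $(f-y)/|f-y|$ on the sphere $|x|=\lambda r_n$ is eventually constant. On $|x|=R_0$ its degree is zero. Since $f$ is sense-preserving, the number of preimages of $y$ in $R_0<|x|<\lambda r_n$ is therefore bounded. This contradicts $y\notin E$.
\end{proof}

\begin{lem}\label{lem:isolated}
Configurations can be defined so that the hypotheses of Lemma~\ref{lem:config} hold.
\end{lem}

\begin{proof}
Take $m$ from (Q1), and set $A_i:=\{4i-1<|x|<4i+1\}$ for $1\leq i\leq m$. We distinguish two cases. In both we prove~(b) by showing that every configuration of sufficiently large scale $\rho$ has a pullback of scale at most $\rho/2$.

\smallskip
\emph{Case I: for every large $r$, there is $i$ such that $|f|>1$ on $rA_i$.}
The configurations of scale $\rho$ are the singletons $\{y\}\subset S$ with $|y|=\rho$. Then~(a) holds. Take $R_1$ larger than the modulus of every finite point of $E$. Then the compact set $\{R_1\leq|y|\leq R\}$ lies in $f(\{r<|x|<\infty\})$, and~(c) follows from~\eqref{eqn:open}.

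For~(b), let $y\in S$ with $\rho=|y|$ large. Put $r:=\rho/(8m)$, choose $i$ accordingly, and set $u:=4ir\in[\rho/(2m),\rho/2]$. By (Q2), $|f|\geq M(u)^c$ on the sphere $|x|=u$, where $c>0$ does not depend on $\rho$. By Lemma~\ref{lem:growth}, $M(u)^c>2mu\geq\rho$ when $\rho$ is large. Let
\[ A:=\{R_0<|x|<u\}\qquad\text{and}\qquad A^*:=\{M(R_0)<|w|<M(u)^c\}. \]
The connected set $A^*$ contains $y$ and is disjoint from $f(\partial A)\supset\partial f(A)$. It meets $f(A)$ by the intermediate value theorem. Hence $y\in f(A)$, as required.

\smallskip
\emph{Case II: there is a sequence $r_n\to\infty$ such that each set $r_nA_i$ contains a point where $|f|\leq1$.}
Now a configuration of scale $\rho$ is a set of $m$ points of $S\cap\{\rho\leq|x|\leq8m\rho\}$ whose mutual distances are at least $\rho$.

Set $A_i':=\{4i-\frac32<|x|<4i+\frac32\}$. Consider any family of $m$-point subsets of $S$ that lie in a fixed ball and whose mutual distances have a fixed positive lower bound. We claim that, for all large $n$, every member of the family meets $f(r_nA_i')$ for every $i$. Otherwise we can apply (Q1), with $\Omega=A_i'$ and $\Gamma=\overline{A_i}$ for some fixed $i$, to a subsequence of the maps $x\mapsto f(r_nx)$. Then $M(4ir_n)$ is bounded along this subsequence, which is false.

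Choosing one preimage in each $r_nA_i'$ gives a configuration of scale $r_n$. Applying the claim to a single set of $m$ finite points of $S$ proves~(a). Applying it to all configurations of scale in $[R_1,R]$ proves~(c).

Suppose that there are configurations $Y_n$ of scale $\rho_n\to\infty$ without a pullback of scale at most $\rho_n/2$. Choose $u_n$ with $M(u_n)=\rho_n$. Then $u_n\to\infty$, and $u_n/\rho_n\to0$ by Lemma~\ref{lem:growth}. Set
\[ g_n(x):=\frac{f(u_nx)}{\rho_n}\qquad\text{and}\qquad \Lambda_n:=\{x\colon \tfrac12\leq|x|\leq4,\ f(u_nx)\in Y_n\}. \]
We may assume that $\Lambda_n$ converges in the Hausdorff sense to a compact, possibly empty, set $\Lambda$.

For $\lambda\in[2,3]$ and a unit vector $v$, let $\Gamma$ be the union of the sphere $|x|=\lambda$ and the segment $[v,\lambda v]$. We claim that $\Lambda$ meets $\Gamma$. If not, then for large $n$ the map $g_n$ omits $Y_n/\rho_n$ on a fixed connected neighbourhood of $\Gamma$. Since $|g_n(v)|\leq1$, it follows from (Q1) that $M(\lambda u_n)/M(u_n)$ is bounded. This contradicts Lemma~\ref{lem:growth}.

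Consequently $\Lambda$ meets every sphere $|x|=\lambda$ with $\lambda\in[2,3]$, or it meets every segment $[v,3v]$. In the first case use the radii $2+i/m$, $1\leq i\leq m$. In the second use $m$ equally spaced directions on a great circle. Either way, $\Lambda$ contains $m$ points with mutual distances at least $1/m$. So for large $n$, the set $\Lambda_n$ contains $m$ points with mutual distances at least $1/(2m)$. After multiplication by $u_n$, these form a pullback of $Y_n$ of scale $u_n/(2m)\in[R_0,\rho_n/2]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Suppose first that $p$ is not an accumulation point of $\partial W\cup f^{-1}(p)$. Then $W$ contains a punctured ball around $p$ on which $f$ omits $p$. If $X$ were a Riemann surface of positive genus, then $X\setminus\{p\}$ would be hyperbolic. By the big Picard theorem for hyperbolic targets \cite[Chapter~VI]{Kob70}, $f$ would extend holomorphically to $p$, contrary to~\eqref{eqn:picard}. So $X$ is a sphere. After a M\"obius conjugation we have $p=\infty$, and Lemmas~\ref{lem:config} and~\ref{lem:isolated} apply.

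Now suppose that $p$ is an accumulation point of $\partial W\cup f^{-1}(p)$. Let $B\subset V$ be a closed ball around $p$ such that $D:=B\setminus\{p\}$ is disjoint from $E$. We claim that, for every open neighbourhood $V'$ of $p$, there is an open set $G$ with
\[ \overline G\subset V'\setminus\{p\}\qquad\text{and}\qquad f(G\cap W)\supset D. \]
Indeed, take an open set $G'$ that meets $\partial W\cup f^{-1}(p)$ and has closure in $V'\setminus\{p\}$. By~\eqref{eqn:picard} or by openness, $f(G'\cap W)$ contains a punctured neighbourhood of $p$. So $D\setminus f(G'\cap W)$ is compact. Being disjoint from $E$, it is contained in $f(V'\cap W)$. By~\eqref{eqn:open}, it is contained in $f(G'')$ for some open $G''$ with closure in $V'\cap W$. We take $G:=G'\cup G''$.

Choose such sets $G_k$ with $\overline{G_k}\subset D$ and $\overline{G_k}\to p$. By~\eqref{eqn:open}, there are compact sets $L_k'\subset G_k\cap W$ with $f(L_k')\supset\overline{G_l}$ whenever $|l-k|\leq1$. Set $L_k:=L_k'\cap S$. Since $S$ meets $D$ and $f^{-1}(S)\subset S$, the set $S$ meets $G_k$, and hence also $L_k'$. So $L_k\neq\emptyset$, and $f(L_k)\supset L_l$ for $|l-k|\leq1$. Thus we have a ladder, with $N_k=1$.
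\end{proof}

We turn to the selection of orbits. Let $(b_i)$ be a non-decreasing unbounded sequence in $\N$, and let $\Sigma$ be the compact space of infinite walks with $s_i\leq b_i$ for all $i$. Let $X$ be a compact metric space and $\pi\colon\Sigma\times X\to\Sigma$ the projection.

\begin{prop}\label{prop:selection}
Let $Z\subset\Sigma\times X$ be compact with $\pi(Z)=\Sigma$. Suppose that for each $k$ there is $\ell(k)>k$ such that $z\neq z'$ whenever $(s,z),(s',z')\in Z$, the walk $s$ is eventually equal to $k$, and $s'$ is eventually equal to $\ell(k)$.

Let $P,Q\subset\Can$ be disjoint, where $P$ is $\Fsd$ and $Q$ is $F_\sigma$. Then there is a continuous map $\Can\to Z$, $x\mapsto(s(x),h(x))$, such that $h$ is injective, $s(x)$ tends to infinity exactly when $x\in P$, and $s(x)$ is bounded exactly when $x\in Q$.
\end{prop}

\begin{proof}
\emph{Minimal sets.} A \emph{stem} is a non-empty finite initial segment of an element of $\Sigma$. Walks may pause, and $b_i\to\infty$. Hence a stem ending in $e$ can be extended to one ending in any given $e'$, using only entries between $e$ and $e'$. For a stem $w$, let $[w]$ be the open and closed set of those $(s,z)\in Z$ for which $s$ begins with $w$. If $H\subset\N$ is an interval containing the last entry of $w$, let $\Sigma(w,H)$ be the compact set of walks in $\Sigma$ that begin with $w$ and have all later entries in $H$.

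A compact set $T\subset Z$ is \emph{minimal of type $(w,H)$} if $\pi(T)=\Sigma(w,H)$ and no proper compact subset of $T$ has this property. By Zorn's lemma, every compact subset of $Z$ whose projection contains $\Sigma(w,H)$ contains such a set. Let $T$ be minimal of type $(w,H)$, and let $V$ be an open subset of $Z$ that meets $T$. Then $\pi(T\setminus V)$ is a proper closed subset of $\Sigma(w,H)$. Hence
\begin{equation}\label{eqn:minimal}
 T\cap[w']\subset V\quad\text{for some extension $w'$ of $w$ by entries of $H$}.
\end{equation}
If $H=[k,\ell(k)]$, then $w'$ can be continued within $H$ to a walk that is eventually $k$, and also to one that is eventually $\ell(k)$. So in this case
\begin{equation}\label{eqn:split}
 T\cap V\text{ contains two points with different $X$-coordinates.}
\end{equation}

\emph{Counters.} Let $F=\bigcup_\nu F_\nu\subset\Can$, with each $F_\nu$ closed. For a finite binary word $\sigma$ of length $|\sigma|$, let $c_F(\sigma)$ be the least $\nu$ such that $\nu\geq|\sigma|$ or some element of $F_\nu$ begins with $\sigma$. For $x\in\Can$, let $x|n$ be its initial segment of length $n$. The sequence $c_F(x|n)$ is non-decreasing, and it is bounded if and only if $x\in F$.

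Write $P=\bigcap_{j\geq0}P_j$, with each $P_j$ an $F_\sigma$ set, and put $c_j:=c_{P_j}$. Call a word $\tau=\sigma\varepsilon$, where $\varepsilon\in\{0,1\}$, \emph{active} if $c_Q(\tau)>c_Q(\sigma)$. So $x\in Q$ if and only if $x$ has only finitely many active initial segments. Let $\tau^-$ denote the longest active proper initial segment of $\tau$, or the empty word if there is none.

\smallskip
\emph{Construction.} To each word $\sigma$ we assign an integer $k\geq0$, a chain
\[ T_0\supset T_1\supset\dots\supset T_k\supset T_* \]
of compact subsets of $Z$, and an open set $V_\sigma\subset Z$ that meets $T_*$. Here each $T_j$ is minimal of type $(w_j,[j,\infty))$ and $T_*$ is minimal of type $(w_*,[k,\ell(k)])$, for certain stems $w_j$ and $w_*$. For the empty word we take $k=0$, $w_0=w_*=(0)$, any such chain, and $V_\sigma=Z$.

Suppose that the data for $\sigma$ are given. By~\eqref{eqn:split}, there are open sets $V^0,V^1\subset Z$ of diameter at most $2^{-|\sigma|}$ that meet $T_*$, have closures in $V_\sigma$, and have disjoint projections to $X$. Let $\tau=\sigma\varepsilon$. If $\tau$ is not active, we keep $k$ and the chain, and set $V_\tau:=V^\varepsilon$.

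If $\tau$ is active, let $j=j(\tau)$ be the least non-negative integer such that
\[ j=k\qquad\text{or}\qquad c_j(\tau)>c_j(\tau^-). \]
The set $V^\varepsilon$ meets $T_*\subset T_j$. By~\eqref{eqn:minimal}, we can extend $w_j$ by entries $\geq j$ to a stem $w$ with $T_j\cap[w]\subset V^\varepsilon$. Extending further by entries $\geq j$, we may assume that
\begin{equation}\label{eqn:visit}
\parbox{0.85\textwidth}{$w$ ends in $j+1$, and its entries in positions beyond $|\tau|$ include both $j$ and a number that is at least $|\tau|$.}
\end{equation}
The integer assigned to $\tau$ is $j+1$. We keep $T_0,\dots,T_j$ and discard the rest of the chain. Since $\Sigma(w,[j+1,\infty))\subset\pi(T_j)$, we can choose a new set $T_{j+1}\subset T_j$ that is minimal of type $(w,[j+1,\infty))$. Then we choose a new $T_*\subset T_{j+1}$ that is minimal of type $(w,[j+1,\ell(j+1)])$. Finally, we set $V_\tau:=V^\varepsilon\cap[w]$. This set contains the new $T_*$, so the construction continues.

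\smallskip
\emph{Verification.} For $x\in\Can$, the set $\bigcap_nV_{x|n}=\bigcap_n\overline{V_{x|n}}$ is a single point $(s(x),h(x))$. This point depends continuously on $x$, and $h$ is injective by the choice of $V^0$ and $V^1$. If a compact set belongs to the chain of $x|n$ for all large $n$, then it meets $V_{x|n}$ for these $n$, and so contains $(s(x),h(x))$.

If $x\in Q$, the chain is eventually constant. So $(s(x),h(x))$ lies in its last member $T_*$, and $s(x)$ is bounded.

Now let $x\notin Q$, and let $\tau_1,\tau_2,\dots$ be the active initial segments of $x$. By~\eqref{eqn:visit}, $s(x)$ is unbounded. If $x\notin P$, then some $c_j$ is unbounded along $x$. Hence $j(\tau_\nu)\leq j$ for infinitely many $\nu$. By~\eqref{eqn:visit}, infinitely many entries of $s(x)$ are at most $j$.

Finally, let $x\in P$ and fix $j$. The counters $c_0,\dots,c_{j-1}$ are eventually constant along $x$, so
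\[ j(\tau_\nu)\geq\min\{j,\ j(\tau_{\nu-1})+1\}\quad\text{for large }\nu. \]
Thus $j(\tau_\nu)\geq j$ for all large $\nu$. From then on, the set $T_j$ is present in the chain and is never replaced. So $(s(x),h(x))\in T_j$, and all but finitely many entries of $s(x)$ are at least $j$. As $j$ was arbitrary, $s(x)$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:ladder}, there is a ladder at $p$ whose sets lie in $S\cap\bigcup_nf^n(U)$. The numbers $d_k:=\dist(L_0\cup\dots\cup L_k,\partial W)$ are positive. Let $b_n$ be the largest $k\leq n$ with $d_k\geq\sup_{i\geq n}\delta_i$, and let $b_n:=0$ if there is no such $k$. Then $(b_n)$ is non-decreasing and unbounded, and
\begin{equation}\label{eqn:slow}
 d_{b_n}\geq\delta_n\qquad\text{whenever}\quad\sup_{i\geq n}\delta_i\leq d_0.
\end{equation}
Define $\Sigma$ using this sequence.

The iterates of $f$ are open maps and $L_0$ is compact. So there are finitely many compact sets $D_j\subset U$ and integers $n_j\geq0$ such that $f^{n_j}$ is defined on $D_j$ and $L_0\subset\bigcup_jf^{n_j}(D_j)$. Set
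\[ Z:=\bigcup_j\{(s,z)\in\Sigma\times D_j\colon f^{n_j}(z)\text{ follows }s\}. \]
By (L1), $Z$ is compact and $\pi(Z)=\Sigma$. If $(s,z)\in Z$, then $z\in U\cap S$. If moreover $s$ is eventually equal to $k$, then the orbit of $z$ eventually stays in $L_k$. Since $p\notin L_k$, we can choose $\ell(k)>k$ with $L_{\ell(k)}\cap L_k=\emptyset$. So Proposition~\ref{prop:selection} applies. By (L2), the resulting embedding $h$ maps $P$, $Q$ and $\Can\setminus(P\cup Q)$ as required, and the orbits of points of $h(P)$ converge to $p$.

Let $(s,z)\in Z$ and $n\geq\max_jn_j$. Since $t_i\geq i$, we have $f^n(z)\in L_{s_i}$ for some $i\leq n$, and $s_i\leq b_i\leq b_n$. Hence $\dist(f^n(z),\partial W)\geq d_{b_n}$. By~\eqref{eqn:slow}, this is at least $\delta_n$ for large $n$.

For the final claim, the points whose orbits stay in $W$ form a $G_\delta$ set $W_\infty$. As in the introduction, $I(f)$ is $\Fsd$ relative to $W_\infty$, and hence in $X$. On the other hand, there is an $\Fsd$ set $P\subset\Can$ that is not $\Gds$ \cite[Theorem~22.4]{Kec95}. For this set and $Q=\emptyset$ we have $P=h^{-1}(I(f)\cap S)$. So $I(f)\cap S$ is not $\Gds$.
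\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
The conditions are necessary because $I(f)$ is $\Fsd$, $\BO(f)$ is $F_\sigma$ and $h$ is continuous. For the converse, apply Theorem~\ref{thm:general} with $W=\C$, $p=\infty$ and $S=J(f)\cup\{\infty\}$, letting $\delta_n$ be the spherical distance from $a_n$ to $\infty$. The hypothesis on $U$ holds by Montel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\subset\Can$ be $\Fsd$ but not $\Gds$, let $Q=\emptyset$, and take $h$ from Theorem~\ref{thm:traces}. If $A$ is a $\Gds$ set containing $U\cap I(f)\cap J(f)$, then $h^{-1}(A)$ is a $\Gds$ set containing $P$. So it contains some $x\notin P$, and $h(x)\in A\cap U\cap\BU(f)\cap J(f)$. The claims about $\Fsd$ sets follow by taking complements.
\end{proof}

Now let $f\colon W\to X$ be an Ahlfors islands map with $W\neq X$. Its Fatou set consists of the points having a neighbourhood on which either the iterates are all defined and form a normal family, or some iterate takes values in $X\setminus\overline W$. The complement $J(f)$ is a non-empty perfect set with $f^{-1}(J(f))=J(f)\cap W$; see \cite[Section~2]{MR12}. Part~(b) below is the slow escape theorem proposed in~\cite{Rem22}.

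\begin{cor}\label{cor:ahlfors}
Let $f\colon W\to X$ be an Ahlfors islands map with $W\neq X$.
\begin{enumerate}[(a)]
\item Theorems~\ref{thm:main} and~\ref{thm:traces} hold for $f$, with the bound $|f^n|\leq a_n$ replaced by $\dist(f^n,\partial W)\geq1/a_n$.
\item For each neighbourhood $V$ of a point $p\in\partial W$, there is $\delta>0$ with the following property. If $0<\delta_n\leq\delta$ and $\delta_n\to0$, then each of $I(f)\cap J(f)$ and $\BU(f)\cap J(f)$ contains a point $z$ with $f^n(z)\in V$ and $\dist(f^n(z),\partial W)\geq\delta_n$ for all $n\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $U$ be a connected open set that meets $J(f)$. We claim that
\begin{equation}\label{eqn:blowup}
 X\setminus\bigcup_{n\geq0}f^n(U)\quad\text{is finite.}
\end{equation}
If all iterates are defined on $U$, this follows from Montel's theorem. Otherwise, let $n$ be minimal with $f^n(U)\not\subset W$. The connected open set $f^n(U)$ meets $J(f)\subset\overline W$, so it meets $\partial W$, and the claim follows from~\eqref{eqn:picard}. Hence Theorem~\ref{thm:general} applies with $S=J(f)$. The set $\BO(f)$ is $\sigma$-compact, and~(a) follows as for entire functions.

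For~(b), take a ladder in $V\cap J(f)$ and set $\delta:=d_0$, with $d_k$ and $b_n$ as in the proof of Theorem~\ref{thm:general}. Then~\eqref{eqn:slow} holds for all $n$. The space $\Sigma$ contains a walk that tends to infinity, and also an unbounded walk that does not. Points that follow these walks have the stated properties.
\end{proof}

If $f\colon\R^d\to\R^d$ is quasiregular of transcendental type, then its Julia set in the sense of~\cite{BN14} is closed, infinite and completely invariant. So Theorem~\ref{thm:general}, with $U=X$ and $S=J(f)\cup\{\infty\}$, shows that $I(f)\cap J(f)$ is not $\Gds$. Here we do not prove the local statement for every open set $U$ meeting $J(f)$, since the definition of $J(f)$ only guarantees that the set in~\eqref{eqn:blowup} has capacity zero.

Apart from the localisation to $U$, the proof of Theorem~\ref{thm:general} used nothing about $f$ except the ladder. Taking the single set $D_1=L_0$ and $n_1=0$, we obtain the following.

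\begin{prop}\label{prop:abstract}
Let $X$ be a compact metric space, $W\subset X$ open and $f\colon W\to X$ continuous. If $f$ has a ladder at $p\in\partial W$, then the conclusions of Theorem~\ref{thm:general} hold with $U=S=X$.
\end{prop}

This covers the one remaining setting discussed in~\cite{Rem22}: a continuous map $f\colon[0,\infty)\to[0,\infty)$ with $I(f)\neq\emptyset$ and $\liminf_{t\to\infty}f(t)<\infty$. Indeed, apply Lemma~\ref{lem:config} with $R_0=0$ and with singletons as configurations. Fix $t_*\in I(f)$; then $M(r)>r$ for $r\geq t_*$. Choose $R_1>\max\{M(t_*),\liminf_{t\to\infty} f(t)\}$. Condition~(a) is clear, and~(c) follows from the intermediate value theorem. If $y\in[R_1,R]$, then the least solution of $f(t)=y$ satisfies $M(t)=y$ and $t_*<t<y$. Hence $y-t\geq\min_{r\in[t_*,R]}(M(r)-r)>0$, which is~(b).

We end with some topological consequences. All spaces are separable and metrisable. Such a space is an \emph{absolute} $\Fsd$ if it is homeomorphic to an $\Fsd$ subset of a complete space; it is then $\Fsd$ in every space containing it. The same applies to $\Gds$. Lipham~\cite{Lip20b} proved part~(c) below for exponential maps with an attracting or parabolic cycle, and we follow his use of van Engelen's work.

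\begin{cor}\label{cor:topology}
Let $f$ be an Ahlfors islands map with $W\neq X$, for example a transcendental entire or meromorphic function, and set $Y:=I(f)\cap J(f)$.
\begin{enumerate}[(a)]
\item A zero-dimensional space is homeomorphic to a relatively closed subset of $Y$ if and only if it is an absolute $\Fsd$.
\item If $Y$ is zero-dimensional, then it is homeomorphic to $\Q^{\N}$.
\item If $f$ and $g$ are transcendental entire functions, and $J(f)\setminus I(f)$ and $J(g)\setminus I(g)$ are zero-dimensional, then these two sets are homeomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Closed subsets of $Y$ are absolute $\Fsd$ sets. Conversely, a zero-dimensional absolute $\Fsd$ is homeomorphic to an $\Fsd$ set $P\subset\Can$. With $h$ as in Corollary~\ref{cor:ahlfors}(a), the set $h(P)=h(\Can)\cap Y$ is closed in $Y$.

(b) By~\cite{vE85}, $\Q^{\N}$ is the only non-empty zero-dimensional absolute $\Fsd$ that is of first category in itself and has no non-empty open subset that is an absolute $\Gds$. By Corollary~\ref{cor:ahlfors}(a), it remains to check the category. Since $Y$ is uncountable, there is $\eta>0$ such that infinitely many points of $Y$ have distance greater than $\eta$ from $\partial W$. The set $Y$ is the union of the relatively closed sets
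\[ Y_N:=\{z\in Y\colon\dist(f^n(z),\partial W)\leq\eta\text{ for all }n\geq N\}. \]
If an open set $U$ meets $Y$, then $f^N(U)$ is open and meets $J(f)$. By~\eqref{eqn:blowup}, some $f^n(U)$ with $n\geq N$ contains a point of $Y$ at distance greater than $\eta$ from $\partial W$. So $U$ meets $Y\setminus Y_N$, and $Y_N$ is nowhere dense in $Y$.

(c) By \cite[Theorem~A.2.6]{vE86}, up to homeomorphism there is only one non-empty zero-dimensional Baire space that is an absolute $\Gds$ and has no non-empty open subset that is an absolute $\Fsd$. The set $J(f)\setminus I(f)$ is $\Gds$. It is a Baire space because it contains a dense $G_\delta$ subset of $J(f)$, namely the points whose orbits are dense in $J(f)$ \cite[Lemma~1]{BD00}. The last condition follows from Theorem~\ref{thm:main} by taking complements.
\end{proof}

For instance, let $f(z)=\lambda\tan z$ with $0<\lambda<1$. Then $J(f)$ is a Cantor set in the sphere and all other points converge to $0$~\cite{DK89}. So $I(f)$ is homeomorphic to $\Q^{\N}$.

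\end{document}
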